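\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kh}{\overline{\mathrm{Kh}'}}
\newcommand{\hf}{\widehat{\mathrm{HF}}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Instantons and linkless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a closed 3-manifold to a weighted graph in the 3-sphere by doubling. Planar graphs give the branched double covers of links. We extend the spectral sequence from odd Khovanov homology to framed instanton homology to all graphs that are flat in the sense of Robertson, Seymour and Thomas, and show that every closed oriented 3-manifold comes from such a graph. We then prove that a connected spatial graph is flat if and only if all of its positively weighted doubles are instanton L-spaces. The same holds in Heegaard Floer homology. This characterizes the linklessly embeddable graphs in terms of Floer homology.
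\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph in $S^3$. Loops and multiple edges are allowed, and all embeddings are piecewise linear. Delete a small ball about each vertex and double the resulting 3-manifold. The edges of $\Gamma$ double to a link in a connected sum of copies of $S^1\times S^2$. Each component is framed by doubling a parallel copy of the edge. Given a weight $w_e\in\Q\cup\{\infty\}$ for each edge $e$, we write $Y(\Gamma,w)$ for the result of $w_e$-surgery on every component, and call it the \emph{weighted double} of $\Gamma$.

Suppose $\Gamma$ lies in a 2-sphere and the weights are $\pm1$. Then $Y(\Gamma,w)$ is the double cover of $S^3$ branched over a link with Tait graph $\Gamma$. For such covers Scaduto \cite{sca} constructed a spectral sequence from the reduced odd Khovanov homology of the link to the framed instanton homology $I^\#$. When the weights agree the link is alternating, and $I^\#$ is as small as possible. Our purpose is to find the class of spatial graphs to which these two facts belong.

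A spatial graph is \emph{flat} if each of its cycles bounds a disk whose interior misses the graph. Robertson, Seymour and Thomas \cite{rst} proved that an abstract graph has a flat embedding if and only if it has a linkless embedding, if and only if it has no minor in the Petersen family. In \S\ref{sec:ss} we describe a group $\kh(G,w)$ that depends only on the abstract graph $G$ underlying $\Gamma$ and on the signs $w$. For a planar graph it is the reduced odd Khovanov homology of the associated link.

\begin{theorem}\label{thm:ss}
Let $\Gamma$ be a flat spatial graph with weights $w_e=\pm1$. There is a spectral sequence of abelian groups with second page $\kh(G,w)$ that converges to $I^\#(Y(\Gamma,w))$.
\end{theorem}

\noindent Passing from planar graphs to flat graphs removes every restriction on the 3-manifold.

\begin{theorem}\label{thm:all}
Every closed, connected, oriented 3-manifold is $Y(\Gamma,w)$ for a flat graph $\Gamma$ with weights $\pm1$. Such a graph can be read off from any word in the Lickorish twists that represents a Heegaard gluing map, with one edge for each letter.
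\end{theorem}

\begin{corollary}
The framed instanton homology of every closed, connected, oriented 3-manifold is the limit of a spectral sequence whose second page is the odd Khovanov homology of a signed graph.
\end{corollary}

We turn to positive weights. If $\Gamma$ is connected and $w_e=p_e/q_e$ in lowest terms, then
\begin{equation}\label{eq:trees}
|H_1(Y(\Gamma,w);\Z)|=\Big|\sum_{T}\;\prod_{e\in T}q_e\prod_{e\notin T}p_e\Big|,
\end{equation}
where $T$ runs over the spanning trees. The Euler characteristic of $I^\#(Y)$ is $|H_1(Y;\Z)|$ \cite[Cor.~1.4]{sca}. A rational homology sphere is an \emph{instanton L-space} if $I^\#(Y;\C)$ has exactly this dimension. It is a \emph{Heegaard Floer L-space} if $\hf(Y;\Z)$ is free of this rank. Our main result says that these conditions detect flatness.

\begin{theorem}\label{thm:main}
For a connected spatial graph $\Gamma$, the following are equivalent.
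\begin{enumerate}
\item $\Gamma$ is flat.
\item For all positive rational weights, $I^\#(Y(\Gamma,w))$ is free abelian of rank (\ref{eq:trees}).
\item For all positive rational weights, $Y(\Gamma,w)$ is an instanton L-space.
\item For all positive rational weights, $Y(\Gamma,w)$ is a Heegaard Floer L-space.
\end{enumerate}
\end{theorem}

\noindent For example, flat embeddings of $K_{3,3}$ and $K_5$ with unit weights give free abelian groups of ranks $81$ and $125$. On the other hand, every embedding of $K_6$ has a positive weighting whose double is not an L-space. In general, Theorem \ref{thm:main} and \cite{rst} give the following.

\begin{corollary}
A connected graph is linklessly embeddable if and only if it has an embedding in $S^3$ all of whose positively weighted doubles are instanton L-spaces.
\end{corollary}

\subsection{Background \& Motivation}

Ozsv\'ath and Szab\'o \cite{osb} proved that branched double covers of non-split alternating links are L-spaces, and related Khovanov homology to $\hf$ of the branched double cover. Odd Khovanov homology was introduced in \cite{ors} as a candidate for the integral version of this relation. Scaduto \cite{sca} realized it in instanton homology, and Qiu and Ye \cite{qy} have recently done so in monopole homology. These constructions concern branched double covers, which form a restricted class of 3-manifolds.

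Bloom \cite{bloom} observed that the odd Khovanov complex can be built from a principally unimodular graph, without a link diagram. The complex of \S\ref{sec:ss} is of his kind, and what we add is a 3-manifold whose Floer homology it approximates. The analysis behind Theorem \ref{thm:ss} is all taken from \cite{sca}.

The closest earlier work on Theorem \ref{thm:main} is that of Agol \cite{agol}, who proved by deletion and contraction that alternating chainmail links are L-space links. In our language his examples come from apex graphs, those that become planar when one vertex is deleted. Our proof that (1) implies (2) and (4) follows the same induction. Not every flat graph is apex, and to our knowledge both the general statement and its converse are new. Polyak \cite{polyak} showed that every 3-manifold is surgery on a chainmail link; see also \cite{mp}. Theorem \ref{thm:all} is a form of his result, and we include a proof. The link between flatness and surgery is a criterion of \cite{rst}, which builds on work of Scharlemann--Thompson \cite{st} and Wu \cite{wu}.

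These results fall short of the larger conjectures in the subject. They do not identify $I^\#$ with $\hf$, as conjectured by Kronheimer and Mrowka \cite{km}. The L-space conjecture predicts that the manifolds of Theorem \ref{thm:main} have non-left-orderable fundamental groups. Nie \cite{nie} proved this for alternating chainmail surgeries, but we do not know it for all flat graphs. Nor do we know whether the single weighting $w\equiv1$ already detects flatness.

\subsection{Outline}

In \S\ref{sec:doubles} we describe the weighted doubles and the disks provided by flatness. Theorem \ref{thm:ss} is proved in \S\ref{sec:ss}, and Theorem \ref{thm:all} in \S\ref{sec:heegaard}. The two directions of Theorem \ref{thm:main} occupy \S\ref{sec:forward} and \S\ref{sec:converse}.

\section{Weighted Doubles}\label{sec:doubles}

In this section we set up the surgery description used throughout. The graph $\Gamma$ is non-empty but need not be connected. We fix an orientation of each edge.

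\subsection{The Link Exterior}

A regular neighborhood of $\Gamma$ consists of a ball for each vertex and a tube for each edge. Let $E$ be its exterior. Then $\partial E$ is the union of an annulus $A_e$ for each edge and a surface $P$, which has one punctured sphere for each vertex. Set
\[
X=X(\Gamma)=E\cup_P\overline{E}.
\]
This is the exterior of the link from the introduction. Its boundary components are the tori $T_e=A_e\cup\overline{A}_e$. Folding gives a retraction $r:X\to E$.

Let $m_e\subset A_e$ be the right-handed meridian of $e$. Let $\ell_e\subset T_e$ be the double of a spanning arc of $A_e$, oriented along $e$ in $E$. Twists in the arc cancel against their mirror images, so $\ell_e$ does not depend on the arc. Then $Y(\Gamma,w)$ is obtained by filling each $T_e$ along $p_em_e+q_e\ell_e$.

Two slopes are special. Filling along $m_e$ puts the tube back, and gives $X(\Gamma\setminus e)$. Filling along $\ell_e$ glues $A_e$ to $\overline{A}_e$. If $e$ is not a loop, this gives $X(\Gamma/e)$, where the edge is contracted inside $S^3$.

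For a set of edges $S$, let $\Gamma_S$ be the subgraph with these edges and all the vertices, and let $E_S$ be its exterior. Let $Y_S$ be the weighted double with weight $0$ on $S$ and $\infty$ elsewhere. By the previous paragraph, $Y_S$ is the ordinary double of $E_S$.

\subsection{Homology}

Let $V$ be the vertex set. Write $e^*\in H^1(\Gamma)$ for the class of the cochain dual to $e$, and $\partial e\in\widetilde H_0(V)$ for the boundary of $e$.

\begin{lemma}\label{lem:hom}
There is an isomorphism $H_1(X)\simeq H^1(\Gamma)\oplus\widetilde H_0(V)$ sending $m_e$ to $e^*$ and $\ell_e$ to $\partial e$.
\end{lemma}

\begin{proof}
Alexander duality identifies $H_1(E)$ with $H^1(\Gamma)$, sending $m_e$ to $e^*$. In particular $H_1(P)\to H_1(E)$ is onto. So $r_*$ identifies the cokernel of $H_1(P)\to H_1(E)\oplus H_1(\overline E)$ with $H_1(E)$. Hence $r_*$ and the Mayer--Vietoris boundary map give an isomorphism $H_1(X)\to H_1(E)\oplus\widetilde H_0(P)$. The first map kills $\ell_e$, and the second sends it to $\partial e$.
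\end{proof}

\noindent It follows that
\begin{equation}\label{eq:hs}
H_1(Y_S)=H^1(\Gamma_S)\oplus\widetilde H_0(\Gamma_S).
\end{equation}
For general weights, the relations $p_ee^*+q_e\partial e=0$ are dual to Kirchhoff's equations for a network with resistances $w_e$. The matrix-tree theorem then gives (\ref{eq:trees}).

Suppose now that $\Gamma$ lies in a 2-sphere. Reflect both copies of $E$ in this sphere and then exchange them. This is an orientation-preserving involution of $X$ that acts as $-1$ on each $H_1(T_e)$. The quotient is $S^3$ minus a ball for each edge, and the branch set has one arc for each corner of $\Gamma$. Filling with weights $\pm1$ inserts a crossing in each ball. This recovers the branched double cover of a link with Tait graph $\Gamma$.

\subsection{Flat Graphs}

We use the following criterion.

\begin{theorem}[Robertson--Seymour--Thomas \cite{rst}]\label{thm:rst}
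A spatial graph $\Gamma$ is flat if and only if $\pi_1(E_S)$ is free for every set of edges $S$.
\end{theorem}

\noindent The exteriors of the spanning subgraphs of $\Gamma\setminus e$ are the $E_S$ with $e\notin S$. If $e$ is not a loop, those of $\Gamma/e$ are the $E_S$ with $e\in S$. Thus flatness passes to minors. Conversely, if $e$ is not a loop and both $\Gamma\setminus e$ and $\Gamma/e$ are flat, then so is $\Gamma$. Recall that a \emph{bridge} is an edge that lies on no cycle.

\begin{lemma}\label{lem:disks}
Let $\Gamma$ be flat.
\begin{enumerate}
\item[(a)] Each $Y_S$ is a connected sum of copies of $S^1\times S^2$.
\item[(b)] If $e$ is a bridge, then $m_e$ bounds a disk in $X$. If $e$ is a loop, then $\ell_e$ does.
\item[(c)] Let $e\in S$, and let $M$ be obtained from $X$ by filling every torus except $T_e$ as in $Y_S$. If $e$ is a bridge of $\Gamma_S$, then $m_e$ bounds a disk in $M$. Otherwise $\ell_e$ does.
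\end{enumerate}
\end{lemma}

\begin{proof}
A compact submanifold of $S^3$ with free fundamental group is a connected sum of handlebodies, where balls are allowed. Doubling gives (a).

Suppose $e$ is a bridge of $\Gamma_S$. The map $\pi_1(E_S)\to\pi_1(E_{S\setminus e})$ is onto and kills $m_e$. Both groups are free of rank $b_1(\Gamma_S)$, so the map is an isomorphism. By Dehn's lemma, $m_e$ bounds a disk in $E_S$.

Suppose instead that $e$ lies on a cycle of $\Gamma_S$. By flatness the cycle bounds a disk with interior disjoint from $\Gamma$. This meets $E_S$ in a disk $D$ whose boundary crosses $A_e$ in one spanning arc. Now $M$ is the double of $E_S$ along the complement of $A_e$ in $\partial E_S$, and the double of $D$ is a disk bounded by $\ell_e$. This proves (c).

For (b), let $S$ be the set of all edges. In the bridge case the disk lies in $E\subset X$. In the loop case $\partial D$ meets no annulus other than $A_e$, so $D$ can be doubled inside $X$.
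\end{proof}

\noindent Since $E_S$ is a retract of $Y_S$, property (a) in fact characterizes flat graphs.

\section{The Spectral Sequence}\label{sec:ss}

In this section we prove Theorem \ref{thm:ss}. All weights are $\pm1$.

\subsection{Odd Khovanov Homology of a Signed Graph}

Let $v$ assign $0$ or $1$ to each edge of $G$. Let $G_v$ be the spanning subgraph containing the positive edges with $v_e=1$ and the negative edges with $v_e=0$. Set
\[
V_v=H^1(G_v)\oplus\widetilde H_0(G_v),\qquad C=\bigoplus_v\ext^*V_v .
\]
Each edge determines a class $x_e\in V_v$. It is $w_ee^*$ if $e$ belongs to $G_v$, and $\partial e$ if it does not.

Let $u$ be obtained from $v$ by changing $v_e$ from $0$ to $1$. An edge added to a graph either joins two components or closes a cycle. So exactly one of the following holds.
\begin{itemize}
\item \emph{Merge:} $x_e$ is primitive in $V_v$, and $V_u=V_v/x_e$. Let $\partial'_{vu}$ be the induced projection of exterior algebras.
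\item \emph{Split:} $x_e=0$ in $V_v$, $x_e$ is primitive in $V_u$, and $V_v=V_u/x_e$. Let $\partial'_{vu}(y)=x_e\wedge\widetilde y$, where $\widetilde y$ is any lift of $y$.
\end{itemize}

Consider a 2-dimensional face of the cube in the directions $e$ and $f$. Let its initial vertex be $v$, and let the middle vertices be $u$ (changing $e$) and $t$ (changing $f$). The composite through $u$ vanishes only if it is a split followed by a merge and $x_f=nx_e$ in $V_u$, with $n=\pm1$. In that case $x_f=0$ in $V_v$, and we will see that $x_e=nx_f$ in $V_t$ with the same $n$. We call such a face \emph{degenerate}.

A choice of signs $\varepsilon_{vu}$ is \emph{valid} if $\partial=\sum\varepsilon_{vu}\partial'_{vu}$ squares to zero and the product of the four signs around each degenerate face is $n$. These conditions determine the product around every face. Two valid choices therefore differ by a coboundary, and give isomorphic complexes. The proof below shows that a valid choice exists whenever $G$ has a flat embedding. We define
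\[
\kh(G,w)=H_*(C,\partial).
\]

Requiring the product to be $-n$ on every degenerate face gives an isomorphic complex. To see this, conjugate $\partial$ by the automorphism that is $-1$ on each summand $H^1(G_v)$ and $+1$ on each $\widetilde H_0(G_v)$. This negates exactly the splits whose new class lies in $H^1$. On a degenerate face, $e$ and $f$ are both present or both absent in $G_u$, and the opposite holds in $G_t$. So exactly one of the two splits is negated.

For a planar graph, $V_v$ is the first homology of the branched double cover of a resolution, and $x_e$ is the lift of a crossing arc. The complex is then the one in \cite[\S8.1]{sca}, with the two values of $n$ distinguishing the faces of type X and type Y.

\subsection{The Cube of Surgeries}

We apply the link surgeries spectral sequence \cite[Thm.~7.2]{sca}. For a framed link $L\subset Y$, its first page is the sum of the groups $I^\#(Y_v)$ over all $\{0,1\}$-surgeries $Y_v$ on $L$. The differential $d^1$ is a signed sum of 2-handle maps. The limit is a twisted group $I^\#(Y;L)$, which is $I^\#(Y)$ when $[L]=0$ in $H_1(Y;\mathbb{F}_2)$.

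Take $Y=Y(\Gamma,w)$, and let $L$ consist of the cores of the filling tori. The slopes $m_e$, $\ell_e$ and $w_em_e+\ell_e$ are pairwise at distance one. If $w_e=+1$, frame the core so that $0$-surgery fills along $m_e$ and $1$-surgery along $\ell_e$. If $w_e=-1$, the two occur in the opposite order. Then $Y_v=Y_S$, where $S$ is the edge set of $G_v$. By (\ref{eq:hs}) we have $H_1(Y_v)=V_v$.

When $v_e=0$, let $K_e\subset Y_v$ be the core of the filling torus, oriented as $\ell_e$ if $w_e=+1$ and as $-m_e$ if $w_e=-1$. Its meridian is then $m_e$ or $\ell_e$, respectively. So $K_e$ represents $x_e$ before the surgery, and its meridian represents $x_e$ afterwards.

\begin{lemma}\label{lem:w2}
The class of $L$ in $H_1(Y;\mathbb{F}_2)$ is zero.
\end{lemma}

\begin{proof}
Modulo $2$, the core of the $e$th filling torus is homologous to both $m_e$ and $\ell_e$. By Lemma \ref{lem:hom}, the sum of these classes over a cut or over a cycle vanishes. The cut space and the cycle space over $\mathbb{F}_2$ are orthogonal complements. A vector in their intersection is orthogonal to itself, so it has even weight. Hence the all-ones vector is orthogonal to the intersection, and it lies in the sum of the two spaces.
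\end{proof}

By Lemma \ref{lem:disks}(a), each $Y_v$ is a connected sum of copies of $S^1\times S^2$. For such a manifold, \cite[\S7.8]{sca} gives an isomorphism $\ext^*H_1(Y_v)\to I^\#(Y_v)$, canonical up to sign. Together these give an isomorphism $\Phi:C\to E^1$. Theorem \ref{thm:ss} follows from Lemma \ref{lem:w2} and the next statement.

\begin{prop}
We have $\Phi^{-1}d^1\Phi=\sum\varepsilon_{vu}\partial'_{vu}$. The product of the signs around a degenerate face is $cn$, where $c=\pm1$ is a universal constant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:disks}(c), each edge of the cube is a 2-handle attached along a $0$-framed unknot, or the reverse of one. The first case is a split and the second a merge. These are the two cobordisms whose maps are computed in the proof of \cite[Lemma~8.3]{sca}. That computation uses only the form of the cobordism and the class $x_e$, and it gives $\pm\partial'_{vu}$.

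Now consider a degenerate face. The knots $K_e$ and $K_f$ are null-homologous and $0$-framed in $Y_v$. After surgery on $K_e$, the class of $K_f$ is the linking number times the meridian of $K_e$. So $n$ is the linking number of $K_e$ and $K_f$. By symmetry $x_e=nx_f$ in $V_t$, as promised.

Let $W$ be the cobordism of the face, obtained by attaching both 2-handles. The last part of the proof of \cite[Lemma~8.3]{sca} expresses the product of the four signs, up to a universal sign, as the ratio of two orientations of the line $H_2^+(W;\mathbb{R})$. Its only inputs are the form of the four cobordisms and the fact that the same $n$ appears in $V_u$ and $V_t$. The orientation belonging to $u$ is given by a class $[F_u]+[F'_u]$ of positive square. Here $F_u$ is a closed surface that cuts $Y_u$ along $K_f$, and $F'_u\subset Y_u$ is a surface dual to $K_f$. The orientation belonging to $t$ is defined in the same way from $K_e$.

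Cap off the two cores with Seifert surfaces to get classes $A$ and $B$ for $e$ and $f$. They satisfy $A^2=B^2=0$ and $A\cdot B=n$. Modulo the radical of the intersection form, $[F_u]=\pm B$ and $[F_t]=\pm A$, with the same sign. Also $[F'_u]$ is $\pm A$ and $[F'_t]$ is $\pm B$. Positivity forces the two orientations to be $\pm(B+nA)$ and $\pm(A+nB)$, again with the same sign. Their ratio is $n$.
\end{proof}

\section{Graphs from Heegaard Splittings}\label{sec:heegaard}

In this section we prove Theorem \ref{thm:all}. Fix $g\geq1$. In the $(x,z)$-plane, put $v_0=(0,1)$ and $v_i=(i,0)$ for $1\leq i\leq g$. Let $a_i$ be the segment from $v_i$ to $v_{i+1}$ for $1\leq i<g$, and let $b_i$ be the segment from $v_0$ to $v_i$. Compactify the plane to $S^2$, and let $Q$ be the complement of small disks about the points $v_i$.

The double $\Sigma$ of $Q$ is a closed surface of genus $g$. It contains the doubles of the arcs $a_i$ and $b_i$, and the circles $c_i$ about $v_i$ for $1\leq i\leq g$. These are Lickorish's $3g-1$ curves, and the twists about them generate the mapping class group \cite{lickorish}. Let $H$ be the handlebody bounded by $\Sigma$ in which every $c_i$ bounds a disk. For $g$ large, a given 3-manifold is $H\cup_\psi\overline H$, where $\psi$ is a word of some length $N$ in these twists and their inverses.

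\subsection{The Graph}

Write $S^3$ as $S^2\times[0,N]$ with a ball attached at each end. Begin with the vertical segments $\{v_i\}\times[0,N]$, and add one edge for the $j$th letter as follows.
\begin{itemize}
\item If the letter is a twist about the double of an arc $a$, add the edge $a\times\{j-\tfrac12\}$.
\item If it is a twist about $c_i$, declare the middle third of $\{v_i\}\times[j-1,j]$ to be an edge.
\end{itemize}
Collapse each remaining piece of a vertical segment to a vertex. Call the result $\Gamma$.

Each sphere $S^2\times\{j\}$ meets $E$ in a copy of $Q$, which doubles to a copy of $\Sigma$ in $X$. Cut $X$ along these surfaces. Each end piece is a ball doubled along $g+1$ disks, which is $H$. The $j$th middle piece is $\Sigma\times[j-1,j]$ with a neighborhood of the $j$th twisting curve removed.

For an edge of the first kind, $m_e$ is the meridian of this curve and $\ell_e$ is its surface framing. For an edge of the second kind the roles are exchanged. In both cases the weights $+1$ and $-1$ give the two Dehn twists about the curve. With the appropriate signs we obtain $Y(\Gamma,w)\simeq H\cup_\psi\overline H$.

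\subsection{Flatness}

Let $\Gamma'$ be defined like $\Gamma$, except that only the segment over $v_0$ is collapsed. The other vertical segments are subdivided into edges. Then $\Gamma$ is a contraction of $\Gamma'$, so it suffices to show that $\Gamma'$ is flat.

The part of $\Gamma'$ away from $v_0$ lies in the plane $z=0$. The edges that come from the arcs $b_i$ lie at distinct levels. After the collapse they are straight segments from distinct vertices in this plane to one point above it.

A cycle that misses this point bounds a disk below the plane. Any other cycle consists of two of the straight segments and a path in the plane. The cone on the path is a disk bounded by the cycle. Pushing its interior slightly to one side moves it off the remaining segments. So $\Gamma'$ is flat, and Theorem \ref{thm:all} is proved.

\section{Flat Graphs Give L-spaces}\label{sec:forward}

In this section we prove that (1) implies (2) and (4) in Theorem \ref{thm:main}. That (2) implies (3) is immediate.

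Let $M$ be a compact oriented 3-manifold with torus boundary, and write $M(\alpha)$ for its filling along $\alpha$. Three slopes that are pairwise at distance one give an exact triangle in $I^\#$ \cite[\S7.5]{sca}. One of the three groups, which we may choose, is twisted by the core of its filling torus. The kernel of $H_1(\partial M;\mathbb{F}_2)\to H_1(M;\mathbb{F}_2)$ is spanned by one of the three slopes. In either of the other two fillings, the core is then null-homologous modulo $2$. So we may take all three groups to be untwisted.

\begin{lemma}\label{lem:triad}
Let $\alpha\cdot\beta=\pm1$. Suppose $M(\alpha)$ and $M(\beta)$ are rational homology spheres and
\[
|H_1(M(\alpha+\beta))|=|H_1(M(\alpha))|+|H_1(M(\beta))|.
\]
If $I^\#$ is free of rank $|H_1|$ for both $M(\alpha)$ and $M(\beta)$, then the same is true for $M(\alpha+\beta)$. The corresponding statement holds for $\hf$.
\end{lemma}

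\begin{proof}
Over any field, the triangle bounds $\dim I^\#(M(\alpha+\beta))$ above by $|H_1(M(\alpha+\beta))|$. The Euler characteristic gives the same bound from below. Now apply the universal coefficient theorem. The statement for $\hf$ is \cite[Prop.~2.1]{osl}.
\end{proof}

Let $\Gamma$ be connected and flat. We induct on the number of edges. If there are none, the double is $S^3$. Otherwise choose an edge $e$, and fix positive weights on the other edges. Let $M$ be the result of filling every torus except $T_e$.

Suppose $e$ is a loop or a bridge. By Lemma \ref{lem:disks}(b), $M$ is the connected sum of a solid torus and a closed manifold $Z$, and the compressing slope is $\ell_e$ or $m_e$, respectively. Filling along the other of these two slopes shows that $Z$ is a positively weighted double of $\Gamma\setminus e$ or of $\Gamma/e$. This graph is connected and flat, so the result holds for $Z$. For $w_e>0$, the manifold $Y(\Gamma,w)$ is the connected sum of $Z$ and a lens space or $S^3$. The result follows from \cite[Cor.~1.2, \S7.7]{sca} and from the K\"unneth formula for $\hf$.

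Suppose $e$ is neither a loop nor a bridge. Then $\Gamma\setminus e$ and $\Gamma/e$ are both connected and flat, so the result holds for $M(m_e)$ and $M(\ell_e)$. By (\ref{eq:trees}),
\[
|H_1(M(pm_e+q\ell_e))|=p\,|H_1(M(m_e))|+q\,|H_1(M(\ell_e))|
\]
for coprime $p,q\geq0$. Every positive slope is reached from $m_e$ and $\ell_e$ by repeatedly adding two slopes at distance one. Lemma \ref{lem:triad} applies at each step, and the induction is complete.

\section{L-spaces Detect Flatness}\label{sec:converse}

In this section we prove that each of (3) and (4) implies (1). The word \emph{L-space} refers to either notion, fixed throughout the section. We first pass the hypothesis to minors of $\Gamma$. This reduces the problem to a Brunnian link in $S^3$, which we then show is trivial.

\subsection{Limits of L-space Slopes}

\begin{lemma}\label{lem:limit}
Let $\beta\cdot\gamma=\pm1$, and suppose $M(\beta)$ is a rational homology sphere. If $M(\gamma+n\beta)$ is an L-space for all large $n$, then so is $M(\beta)$.
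\end{lemma}

\begin{proof}
In Heegaard Floer homology this follows from \cite[Prop.~1.3, Thm.~1.6]{rr}. If there is more than one L-space slope, then these slopes form either a closed interval or the complement of the rational longitude.

For instantons we use an adjunction inequality of Baldwin and Sivek \cite[Thm.~1.16]{bs}. Let $W$ be a cobordism with $b_1(W)=0$. Suppose it contains a closed, connected surface $R$ of genus at least one with $R\cdot R>2g(R)-2$. Then $W$ induces the zero map on $I^\#$ over $\C$, for any bundle.

Write $\gamma_n=\gamma+n\beta$. The dimension of $I^\#$ does not depend on orientation. So we may assume that $\gamma_n$ is a framing of the core of $M(\beta)$ that increases with $n$. Let $W_n:M(\beta)\to M(\gamma_n)$ be the 2-handle cobordism. Choose a surface $F\subset M$ without closed components, whose boundary is a family of parallel curves in the class $d\gamma+c\beta$ with $d\geq1$.

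Put $k=nd-c$, which is positive for large $n$. Then $\partial F=d\gamma_n-k\beta$ is a $(d,k)$ torus link, up to mirroring, in the boundary of the 2-handle. It bounds a connected surface in the handle of Euler characteristic $d+k-dk$. The union with $F$ is a closed, connected surface $R\subset W_n$ with $R\cdot R=dk$. Therefore
\[
R\cdot R+\chi(R)=k+d+\chi(F),
\]
which tends to infinity with $n$. After adding a handle to $R$ if necessary, we conclude that $W_n$ induces the zero map for large $n$.

The exact triangle now gives
\[
\dim I^\#(M(\gamma_{n+1}))=\dim I^\#(M(\gamma_n))+\dim I^\#(M(\beta)).
\]
For large $n$ the orders of the first homology groups satisfy the same equation. Hence $M(\beta)$ is an L-space.
\end{proof}

\subsection{Disks in Infinitely Many Fillings}

\begin{lemma}\label{lem:unfill}
Let $N$ be a compact orientable 3-manifold bounded by tori. Let $T$ and $T'$ be distinct boundary components, and let $\lambda$ be a slope on $T'$. If $\lambda$ bounds a disk in infinitely many fillings of $N$ along $T$, then it bounds a disk in $N$.
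\end{lemma}

\begin{proof}
By Dehn's lemma, the question is whether $\lambda$ is null-homotopic. This depends only on the prime summand that contains $T'$. If this summand does not contain $T$, there is nothing to prove. So assume $N$ is irreducible. It has at least two boundary tori, so they are all incompressible. We derive a contradiction.

For each of the given slopes $s$ on $T$, choose a disk bounded by $\lambda$ that meets the core of the filling torus minimally. Its intersection $D_s$ with $N$ is incompressible by minimality, and it has boundary curves of slope $s$ on $T$. It is also boundary-incompressible. Otherwise it would be a boundary-parallel annulus, whereas it meets both $T$ and $T'$.

Glue a trefoil exterior to each boundary torus other than $T$. On $T'$, match $\lambda$ with the Seifert longitude. The result is irreducible and has a single boundary torus. The union of $D_s$ with a minimal genus Seifert surface of the trefoil is an essential surface with boundary slope $s$. This contradicts Hatcher's theorem that there are only finitely many boundary slopes \cite{hatcher}.
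\end{proof}

\subsection{Completing the Proof}

Say that a connected spatial graph has property $(*)$ if all of its positively weighted doubles are L-spaces. We prove that $(*)$ implies flatness by induction on the number of edges. A graph with no edges is flat.

Let $\Gamma$ have property $(*)$. Choose an edge $e$, and fix positive weights on the others. If $e$ is not a bridge, the filling along $m_e$ is a rational homology sphere by (\ref{eq:trees}). Lemma \ref{lem:limit}, applied to the weights $w_e=n$, shows that it is an L-space. So $\Gamma\setminus e$ has property $(*)$. If $e$ is not a loop, the weights $w_e=1/n$ show in the same way that $\Gamma/e$ has property $(*)$. By induction,
\begin{equation}\label{eq:minors}
\text{$\Gamma\setminus e$ is flat unless $e$ is a bridge,}\qquad\text{$\Gamma/e$ is flat unless $e$ is a loop.}
\end{equation}
If some edge is neither a loop nor a bridge, then $\Gamma$ is flat by Theorem \ref{thm:rst}. We may therefore assume that $\Gamma$ is a tree with loops attached.

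For a loop put $(\mu_e,\lambda_e)=(m_e,\ell_e)$, and for a bridge put $(\mu_e,\lambda_e)=(\ell_e,m_e)$. Filling $X$ along all of the $\mu_e$ gives the double of the exterior of a tree, which is $S^3$. So $X$ is the exterior of a link $J\subset S^3$, with components $J_e$ and meridians $\mu_e$. By Lemma \ref{lem:hom}, each $\lambda_e$ is null-homologous in $X$. Thus $\lambda_e$ is the Seifert longitude of $J_e$.

The exterior of $J\setminus J_e$ is $X(\Gamma\setminus e)$ if $e$ is a loop, and $X(\Gamma/e)$ if $e$ is a bridge. In either case the graph is flat by (\ref{eq:minors}). By Lemma \ref{lem:disks}(b), each component of $J\setminus J_e$ bounds a disk that misses the others. So $J\setminus J_e$ is an unlink.

For $n\geq1$, the slope $\mu_f+n\lambda_f$ is a positive weight. It is $1/n$ for a loop and $n$ for a bridge. As a surgery coefficient on $J_f$ it is $\pm1/n$. Fix $e$, and fill each other torus $T_f$ along a slope $\mu_f+n_f\lambda_f$ with $n_f\geq1$. Since $J\setminus J_e$ is an unlink, the result is the exterior of a knot $K$ in $S^3$, with meridian $\mu_e$ and longitude $\lambda_e$.

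By $(*)$, one of the surgeries $\pm1/2$ on $K$ is an L-space. If a non-trivial knot in $S^3$ has an L-space surgery of slope $s$, then $|s|\geq2g(K)-1\geq1$. This is \cite[Thm.~1.15]{bs} for instantons, and it is proved in \cite{osr} for Heegaard Floer homology. So $K$ is the unknot, and $\lambda_e$ bounds a disk in its exterior.

This holds for all choices of the $n_f$. Applying Lemma \ref{lem:unfill} to one torus $T_f$ at a time, we find that $\lambda_e$ bounds a disk in $X$. Since $e$ was arbitrary, $J$ is an unlink and $\pi_1(X)$ is free. The retraction $r$ shows that $\pi_1(E)$ is a subgroup of $\pi_1(X)$, so it is free too. It also shows that $m_e$ is trivial in $\pi_1(E)$ for every bridge $e$.

Finally, let $S$ be any set of edges. If $S$ omits a loop $e$, then $\Gamma_S$ is a subgraph of the flat graph $\Gamma\setminus e$, and $\pi_1(E_S)$ is free. If $S$ omits only bridges, then $\pi_1(E_S)$ is the quotient of $\pi_1(E)$ by their meridians. These are trivial, so again $\pi_1(E_S)$ is free. By Theorem \ref{thm:rst}, $\Gamma$ is flat. This completes the proof of Theorem \ref{thm:main}.

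\begin{thebibliography}{99}

\bibitem{agol} I.~Agol, \emph{Chainmail links and L-spaces}, preprint (2023).

\bibitem{bs} J.~A. Baldwin and S.~Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{bloom} J.~M. Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. \textbf{17} (2010).

\bibitem{hatcher} A.~Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982).

\bibitem{km} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem{lickorish} W.~B.~R. Lickorish, \emph{A finite set of generators for the homeotopy group of a 2-manifold}, Proc. Cambridge Philos. Soc. \textbf{60} (1964).

\bibitem{mp} S.~Matveev and M.~Polyak, \emph{A geometrical presentation of the surface mapping class group and surgery}, Comm. Math. Phys. \textbf{160} (1994).

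\bibitem{nie} Z.~Nie, \emph{Chainmail links and non-left-orderability}, preprint (2023).

\bibitem{ors} P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{osl} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem{osb} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005).

\bibitem{osr} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{polyak} M.~Polyak, \emph{From 3-manifolds to planar graphs and cycle-rooted trees}, lecture (2014).

\bibitem{qy} H.~Qiu and F.~Ye, \emph{Monopole triangle over integers}, arXiv:2606.29882.

\bibitem{rr} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017).

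\bibitem{rst} N.~Robertson, P.~Seymour and R.~Thomas, \emph{Sachs' linkless embedding conjecture}, J. Combin. Theory Ser. B \textbf{64} (1995).

\bibitem{sca} C.~W. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), arXiv:1401.2093.

\bibitem{st} M.~Scharlemann and A.~Thompson, \emph{Detecting unknotted graphs in 3-space}, J. Differential Geom. \textbf{34} (1991).

\bibitem{wu} Y.-Q. Wu, \emph{On planarity of graphs in 3-manifolds}, Comment. Math. Helv. \textbf{67} (1992).

\end{thebibliography}

\end{document}
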